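\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\vir}{\mathrm{vir}}
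\newcommand{\Ovir}{\widehat{\mathcal O}^{\mathrm{vir}}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Conf}{Conf}

\title{Tetrahedron instantons on arbitrary divisors and singular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fasola--Monavari computed the $K$-theoretic partition function of the Quot schemes of a sum of structure sheaves of coordinate hyperplanes in $\C^4$. We extend their closed formula and their factorisation to every maximal Cohen--Macaulay sheaf on every divisor of every quasi-projective Calabi--Yau fourfold. Both hold as identities of cycle classes on the symmetric powers of the divisor. We then show that the closed formula needs the fourfold only locally. In particular, we construct and compute degree zero Donaldson--Thomas invariants of all projective threefolds with isolated hypersurface singularities.
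\end{abstract}
\maketitle

\section{Introduction}
\subsection{Tetrahedron instantons}
Tetrahedron instantons come from the work of Pomoni--Yan--Zhang \cite{PYZ} on intersecting D7-branes. Fasola--Monavari \cite{FM} identified their moduli space with $\Quot_\Delta(\cE_{\overline r},n)$. Here $\Delta\subset\C^4$ is the union of the coordinate hyperplanes $\C^3_i$ and $\cE_{\overline r}=\bigoplus_i\cO_{\C^3_i}^{\oplus r_i}$. They gave this scheme a virtual structure sheaf in the sense of Oh--Thomas \cite{OT}, and proved that the resulting partition function is
\begin{equation}\label{eq:FM}
\cZ_{\overline r}((-1)^rq)=\Exp\left(-\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3][t_4]}\,
\frac{[\kappa_{\overline r}]}{[\kappa_{\overline r}^{1/2}q][\kappa_{\overline r}^{1/2}q^{-1}]}\right),
\end{equation}
where $[x]=x^{1/2}-x^{-1/2}$, $t_1t_2t_3t_4=1$, $r=\sum r_i$ and $\kappa_{\overline r}=\prod t_i^{-r_i}$. They also factorised it into rank one series.

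Their proof uses the splitting of the sheaf and the finiteness of the torus fixed locus. In \cite[Sec.~1.3]{FM} they propose to replace $\Delta\subset\C^4$ by a divisor with smooth components in any Calabi--Yau fourfold. They ask for a construction by deformation theory, for a virtual pullback formula and for deformation invariance. We obtain all three, and compute the partition function, with no assumption on the divisor.

\subsubsection{The moduli space}
Let $X$ be a smooth quasi-projective fourfold with a nowhere vanishing $4$-form, preserved by a torus $\TT$ which may be trivial. Let $Y\subset X$ be an invariant effective divisor, possibly singular, reducible or non-reduced. Let $E$ be an equivariant maximal Cohen--Macaulay sheaf on $Y$; it may vanish on some components. Equivalently, $E$ is a sheaf on $Y$ with a locally free resolution $0\to E_1\to E_0\to E\to0$ on $X$. Then $\Quot_Y(E,n)$ is the zero locus in $\Quot_X(E_0,n)$ of a section $\sigma$ of the bundle $H_1$ with fibres $\Hom(E_1,Q)$.

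\begin{theorem}[Propositions \ref{prop:quot}, \ref{prop:FM}]\label{thm:A}
The scheme $\Quot_Y(E,n)$ has a canonical virtual fundamental class of dimension zero and a virtual structure sheaf $\Ovir$. Both commute with base change in flat families. For every resolution of $E$,
\[
[\Quot_Y(E,n)]^{\vir}=e(H_1,\sigma)\,[\Quot_X(E_0,n)]^{\vir}.
\]
For $E=\cE_{\overline r}$, these classes are $(-1)^{rn}$ times those of \cite{FM}.
\end{theorem}

No orientation has to be assumed or chosen. We use rational coefficients throughout, and represent $K$-theory classes by their Riemann--Roch images in completed equivariant Chow groups.

\subsection{Partition function}
Let $D=[E]$ be the fundamental cycle of $E$ and let $\kappa=\det E=\cO_X(D)$. The class $[\kappa]=\kappa^{1/2}\otimes\cO_D$ is supported on $Y$. When $Y^\TT$ is proper, put
\[
\cZ_E(q)=\sum_{n\ge0}q^n\,\chi\big(\Quot_Y(E,n),\Ovir\big).
\]
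In all cases, let $\mathsf Z_E(q)=\sum_nq^n\rho_*\Ovir$, where $\rho\colon\Quot_Y(E,n)\to\Sym^nY$ is the Quot-to-Chow morphism.

\begin{theorem}[Theorems \ref{thm:main}, \ref{thm:fact}]\label{thm:B}
If $Y^\TT$ is proper, then
\begin{equation}\label{eq:main}
\cZ_E(q)=\Exp\left(\chi\left(X,\ (\Omega_X-T_X)\,\frac{[\kappa]}{[\kappa^{1/2}q][\kappa^{1/2}q^{-1}]}\right)\right).
\end{equation}
With no properness assumption, the corresponding identity for $\mathsf Z_E(q)$ holds in the equivariant Chow groups of the schemes $\Sym^nY$. Every exact sequence $0\to E'\to E\to E''\to0$ of such sheaves, with determinants $\kappa',\kappa,\kappa''$, gives a factorisation
\[
\mathsf Z_E(q)=\mathsf Z_{E'}\big(q\,\kappa''^{\,1/2}\big)\cdot\mathsf Z_{E''}\big(q\,\kappa'^{\,-1/2}\big).
\]
\end{theorem}

On $\C^4$ we have $T_X-\Omega_X=\sum_i(t_i^{-1}-t_i)=[t_1t_2][t_1t_3][t_2t_3]$ and $\det\cE_{\overline r}=\kappa_{\overline r}$. So Theorem \ref{thm:B} contains \eqref{eq:FM} and the factorisation of \cite{FM}.

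\subsubsection{Singular threefolds}
A smooth threefold is a divisor in the total space of its canonical bundle. For a singular threefold $Y$ this total space is singular, and there is no evident replacement. A divisor in a Calabi--Yau fourfold has normal bundle $K_Y$, which surjects onto $\mathcal T^1_Y=\mathcal Ext^1(\mathbb L_Y,\cO_Y)$. This surjection is all that is needed.

\begin{theorem}[Theorem \ref{thm:intrinsic}]\label{thm:C}
Let $Y$ be a quasi-projective threefold with hypersurface singularities, and let $\theta$ be an invariant global section generating $\mathcal T^1_Y\otimes K_Y^{-1}$. For every equivariant maximal Cohen--Macaulay sheaf $E$, the scheme $\Quot_Y(E,n)$ has virtual classes which depend only on $(Y,\theta,E)$. They extend those of Theorem \ref{thm:A} and satisfy the same closed formula. If $[E]=r[Y]$ and $Y^\TT$ is proper, the formula reads
\[
\cZ_E(q)=\Exp\left(\chi\left(Y,\ (\mathsf T^\vee-\mathsf T)\,\frac{K_Y^{1/2}\,[K_Y^r]}{[K_Y]\,[K_Y^{r/2}q][K_Y^{r/2}q^{-1}]}\right)\right),\qquad \mathsf T=\mathbb L_Y^\vee+K_Y.
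\]
\end{theorem}

A section $\theta$ always exists if the singularities are isolated and $\TT$ is trivial. If $Y$ has normal crossings and $K_Y$ is trivial, the condition is Friedman's $d$-semistability \cite{Fr}. Some condition is necessary: Proposition \ref{prop:sharp} shows that deformation invariance and factorisation are incompatible for a pair of hyperplanes in $\PP^4$.

\subsubsection{Strategy of the proof}
We work in families, and regard $\rho_*\Ovir$ as a characteristic class of a Calabi--Yau fourfold with $n$ points which may collide. This class sees only an \'etale neighbourhood of the points. Every family of such neighbourhoods is induced from a family of zero loci of sections of a vector bundle, whose Chow groups are spanned by Chern classes and degeneracy classes on diagonals. It follows that the class is determined by its value on disjoint copies of $\C^4$, with the map $E_1\to E_0$ set to zero (Theorem \ref{thm:local}). That value is the Magnificent Four formula of Nekrasov--Piazzalunga \cite{NP}, proved by Kool--Rennemo \cite{KR}, which we use as an input.

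The idea that local classes are sums over diagonals is Kazarian's principle for multisingularities \cite{Kaz,Ohm}. Related universality arguments in degree zero Donaldson--Thomas theory are due to Li \cite{Li} and Okounkov \cite{Ok}.

\subsubsection{Cohomological limit}
Let $\mathrm M(q)=\prod_{n\ge1}(1-q^n)^{-n}$.

\begin{corollary}[Corollary \ref{cor:coh}, Theorem \ref{thm:intrinsic}]\label{cor:D}
In the setting of Theorem \ref{thm:B} or \ref{thm:C}, with $Y^\TT$ proper,
\[
\sum_{n\ge0}q^n\int_{[\Quot_Y(E,n)]^{\vir}}1=\mathrm M(q)^{\int_{[E]}c_3(\mathbb L_Y^\vee+K_Y)}.
\]
\end{corollary}

\subsection{Relation to Donaldson--Thomas theory}
For smooth $Y$ and $E=\cO_Y$, the right-hand sides of Theorem \ref{thm:C} and Corollary \ref{cor:D} are the series of \cite{Ok} and \cite{Li,LP}, with $q$ replaced by $-q$. For $Y=\C^3$ and $E=\cO^{\oplus r}$ we get the series of \cite{FMR}. We do not compare our cycles with the Behrend--Fantechi cycles used there.

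The description of the Hilbert scheme of a divisor as a zero locus goes back to Cao--Kool \cite{CK}. Park \cite{Park} proved the corresponding pullback formula for smooth divisors. Tetrahedron instantons on orbifolds and on the product of the conifold with $\C$ have been studied by gauge-theoretic methods \cite{ST,KN}.

Our proof allows any map $E_1\to E_0$. The zero map gives the Magnificent Four formula in every rank on every Calabi--Yau fourfold with proper fixed locus (Corollary \ref{cor:M4}). Besides \cite{KR}, the closest earlier results are the following. Liu \cite{Liu} proved the rank one formula for total spaces of canonical bundles of smooth threefolds. He also allows a logarithmic boundary, which we do not treat. For projective fourfolds without torus action, the numerical invariants follow from Bojko's computations \cite{Bo1,Bo2} and the wall-crossing formula of \cite{BKLT}; there $E_0$ is rigid and simple.

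\section{Moduli space of instantons}
Schemes are quasi-projective over $\C$, and torus actions are linearised. We work with families over a smooth base $B$. Powers $\cX^n$, symmetric powers and Quot schemes are relative to $B$. The \emph{dimension} of a cycle means its dimension minus $\dim B$.

An equivariant class is a compatible system of classes on the Borel families over $B=(\PP^N)^{\rk\TT}$, for $N\to\infty$. So results for families imply equivariant results. Equivariant Euler characteristics are recovered from Riemann--Roch images by integration \cite{EG}, a character $t$ being expanded as $e^{c_1(t)}$.

We often use Jouanolou's device \cite{Jou}: every scheme has an affine bundle over it, that is, a torsor under a vector bundle, with affine total space. Pullback to an affine bundle is an isomorphism of Chow groups.

\subsection{Square root Euler classes}
Let $F$ be an orthogonal bundle of even rank at least $4$. An \emph{orientation} is a continuous choice of one of the two families of maximal isotropic subspaces in each fibre. Its members are called \emph{positive}. If $I\subset F$ is isotropic, a maximal isotropic subspace of $I^\perp/I$ is positive if its preimage is.

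An isotropic section $s$ of an oriented $F$ has a localised class $\sqrt e(F,s)$ \cite[Sec.~3]{OT}, which is bivariant \cite[Lemma 4.4]{KP}. Suppose that $s$ lies in $I^\perp$. Let $s_1$ be its image in $I^\perp/I$, and let $s_2$ be the induced section of $I$ on $Z(s_1)$. Then \cite[Lemma 4.5]{KP}
\begin{equation}\label{eq:red}
\sqrt e(F,s)=e(I,s_2)\circ\sqrt e(I^\perp/I,s_1).
\end{equation}
In particular $\sqrt e(F,s)=e(\Lambda,s)$ if $s$ lies in a positive maximal isotropic subbundle $\Lambda$. For two isotropic sections, this gives
\begin{equation}\label{eq:whitney}
\sqrt e\big(F\oplus F',(s,s')\big)=\sqrt e(F,s)\circ\sqrt e(F',s').
\end{equation}
Indeed, it suffices to check this on the scheme of pairs of positive subspaces containing $s$ and $s'$, which is proper and surjective over the base.

\subsection{Zero-dimensional sheaves}\label{sec:sheaves}
A \emph{Calabi--Yau family} is a smooth morphism $\cX\to B$ of relative dimension four with a nowhere vanishing section $\omega$ of $K_{\cX/B}$. Let $\fM=\fM_n(\cX)$ be the stack of length $n$ sheaves on the fibres, with universal sheaf $\cQ$. Put $\FF=R\pi_*R\sHom(\cQ,\cQ)$. The obstructions to deforming $Q$ relative to $B$ lie in $\Ext^2(Q,Q)$. Serre duality $\FF\cong\FF^\vee[-4]$ gives this space a non-degenerate symmetric form.

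\begin{example}\label{ex:C4}
A sheaf on $\C^4$ is a vector space $V$ with commuting endomorphisms $b_1,\dots,b_4$. The complex $\FF$ is the Koszul complex $\Lambda^\bullet\C^4\otimes\End V$, with differential $\sum_ae_a\wedge[b_a,-]$. For $\omega=dx=dx_1\wedge\dots\wedge dx_4$, the pairing is given by wedge product and trace. Put
\[
F=\Lambda^2\C^4\otimes\End V,\qquad s=\sum_{a<c}(e_a\wedge e_c)\otimes[b_a,b_c],\qquad\Lambda=(e_4\wedge\C^4)\otimes\End V .
\]
Obstruction classes are represented by the values of $s$ on lifts of the $b_a$. The section $s$ is isotropic, by cyclicity of the trace, and $\Lambda$ is maximal isotropic. The space $\Ext^2(Q,Q)$ has even dimension, and it contains $\Lambda^2\C^4\otimes\mathrm{id}$ if $n\geq1$.
\end{example}

In Proposition \ref{prop:or} we show that $\Lambda$ induces a canonical orientation of $\Ext^2(Q,Q)$ on every Calabi--Yau fourfold.

Let $u\colon\cX'\to\cX$ be \'etale over $B$. The tuples $(x_i)$ such that $u(x_i)=u(x_j)$ implies $x_i=x_j$ form an open set $U_u\subset\cX'^n$, on which $u^n$ preserves $\mathfrak S_n$-stabilisers. Hence $(\Sym^n\cX')^\circ=U_u/\mathfrak S_n$ is \'etale over $\Sym^n\cX$, and the pullback of $\cX^n$ to it is $U_u$. Pushforward of sheaves gives
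\begin{equation}\label{eq:etale}
\fM_n(\cX')|_{(\Sym^n\cX')^\circ}\cong\fM_n(\cX)\times_{\Sym^n\cX}(\Sym^n\cX')^\circ .
\end{equation}
This isomorphism respects $\FF$ and the obstruction classes, since they only involve the formal neighbourhood of the support. It respects the pairing if $u^*\omega=\omega'$.

A finite subset of a fibre has \'etale coordinates which separate its points. Therefore:
\begin{equation}\label{eq:product}
\text{$\fM$, with $\FF$ and its obstruction theory, is \'etale locally isomorphic to $\fM_n(\C^4)\times B$.}
\end{equation}

\subsection{Virtual fundamental classes}
Let $N$ be a scheme with a smooth morphism to $\fM$, and let $n\ge1$. It has the same obstructions as $\fM$. We define its Oh--Thomas class from the obstruction spaces, one component of the normal cone at a time, as Chang--Li \cite{CL} do for ordinary virtual classes. This avoids the need for a global self-dual obstruction theory on $N$.

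Choose a finite locally free resolution $F^\bullet$ of $\FF|_N$. The intrinsic normal cone of $N/B$ \cite{BF} pulls back to a cone $C\subset\ker d^2\subset F^2$, which is invariant under translation by $F^1$.

The image of a closed fibre of $C$ in $\Ext^2(Q,Q)$ consists of isotropic vectors. Indeed, the pairing depends on $\omega$ only through the isomorphism $Q\cong Q\otimes K_{\cX/B}$. We can choose \'etale coordinates with $dx\equiv\omega$ modulo the annihilator of $Q$, and the claim then follows from the isotropy of $s$ in Example \ref{ex:C4}.

Let $A$ be an irreducible component of $C$, with multiplicity $m_A$ and image $S\subset N$. Let $p_S\colon Z_S\to S$ be the normalised closure of the graph of the rational map
\[
S\dashrightarrow\mathrm{Gr}(F^2)\times_S\mathrm{Gr}(F^2),\qquad x\mapsto(\im d^1_x,\ker d^2_x).
\]
On $Z_S$ there are tautological subbundles $I\subset J\subset F^2$, and
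\[
\mathrm{Ob}_S:=J/I=\mathcal H^2(\FF|_{Z_S})/\text{torsion}.
\]
The same construction for the dual complex gives $I^\perp/J^\perp=\mathrm{Ob}_S^\vee$. So Serre duality makes $\mathrm{Ob}_S$ an orthogonal bundle. By Proposition \ref{prop:or}(c) it is oriented over a dense open set. The orientation extends because $Z_S$ is normal.

Over a dense open subset of $S$, the component $A$ is the preimage of a subvariety of $J/I$. Let $\overline A\subset\mathrm{Ob}_S$ be its closure. The tautological section $\tau$ is isotropic on $\overline A$, so we can define
\begin{equation}\label{eq:vir}
[N]^{\vir}=\sum_Am_A\,p_{S*}\,\sqrt e(\mathrm{Ob}_S,\tau)[\overline A]\ \in A_*(N).
\end{equation}
Two resolutions differ locally by split acyclic summands, which change $C$ by a vector bundle factor. So $Z_S$, $\mathrm{Ob}_S$, $\overline A$ and $m_A$ do not depend on $F^\bullet$. For $n=0$ we put $[N]^{\vir}=[N]$.

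\begin{prop}\label{prop:vir}
The class \eqref{eq:vir} has the following properties.
\begin{enumerate}
\item Its dimension is the relative dimension $d$ of $N\to\fM$.
\item If $g\colon N'\to N$ is a morphism of smooth $\fM$-schemes, then $g^![N]^{\vir}=[N']^{\vir}$.
\item It commutes with Gysin pullback along morphisms $B'\to B$ of smooth bases.
\item It is compatible with \eqref{eq:etale} if $u^*\omega=\omega'$.
\item Let $N_i$ be smooth over $\fM_{n_i}(\cX_i)$, for $i=1,2$. Then the class of $N_1\times_BN_2$ over $\fM_{n_1+n_2}(\cX_1\sqcup\cX_2)$ is $\Delta_B^!([N_1]^{\vir}\times[N_2]^{\vir})$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:product}, we may count dimensions with the Koszul resolution. Then $\dim C=d+3n^2$, $\dim\overline A=\dim C-\rk I$ and $\rk\mathrm{Ob}_S=6n^2-2\rk I$. This gives (1).

Cones, closures and normalisations commute with smooth pullback, so (2) holds for smooth $g$. In general $g$ factors through its graph in $N'\times_\fM N$, as a section of a smooth morphism followed by a smooth morphism. This gives (2). Part (4) follows in the same way from Proposition \ref{prop:or}(a).

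By \eqref{eq:product}, the data $(Z_S,\mathrm{Ob}_S,\overline A)$ are \'etale locally products with $B$. So $\overline A$ is flat over $B$, and the data commute with base change. The local identifications glue, because each $Z_S$ is birational onto its image. They respect forms and orientations, because they do so pointwise on a dense open set. Bivariance now gives (3).

For (5), first work over $B\times B$. The cone of $N_1\times N_2$ is the product of the cones. Its data are $Z_{S_1}\times Z_{S_2}$, $\mathrm{Ob}_{S_1}\boxplus\mathrm{Ob}_{S_2}$ and $\overline A_1\times\overline A_2$. The orientation is the product orientation by Proposition \ref{prop:or}(b). Apply \eqref{eq:whitney}, and then (3).
\end{proof}

\begin{lemma}\label{lem:OT}
Suppose that $N/B$ has a self-dual obstruction theory $G\to F\to G^\vee$. Suppose that its middle cohomology is identified with $\mathcal H^2(\FF)$, naturally under every base change, and that this respects the pairings and the obstruction classes up to sign. Then $F$ has a canonical orientation, and the associated Oh--Thomas class is $[N]^{\vir}$.
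\end{lemma}
\begin{proof}
The orientation is given by Proposition \ref{prop:or}(d). The Oh--Thomas class is $\sqrt e(F,\tau)[C_F]$, where $C_F\subset F$ is the pullback of the intrinsic normal cone. At a closed point, the map from this cone to $\Ext^2(Q,Q)$ is determined by the obstruction classes. So the components of $C_F$ correspond to those of $C$, with the same supports, multiplicities and images in $\Ext^2$.

After a birational modification of $Z_S$, the image of $G$ saturates to an isotropic subbundle $I\subset F$, and $I^\perp/I=\mathrm{Ob}_S$. The preimage $\widetilde A\subset I^\perp$ of $\overline A$ maps properly and birationally onto the corresponding component of $C_F$. By \eqref{eq:red}, we have $\sqrt e(F,\tau)[\widetilde A]=\sqrt e(\mathrm{Ob}_S,\tau)[\overline A]$.
\end{proof}

\begin{example}\label{ex:OT}
(i) The scheme $\Quot_{\C^4}(\cO^{\oplus r},n)$ is the zero locus of $s$ in the smooth non-commutative Quot scheme $\mathcal A$ \cite{FM,KR}. The maps $ds\colon T_{\mathcal A}\to F$ and $d^1$ have the same image, so Lemma \ref{lem:OT} applies. Our class is $\sqrt e(F,s)[\mathcal A]$, with $\Lambda$ positive.

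(ii) On $\Hilb^n(X)$, write $Q=\cO/\mathcal I$ and let $\partial\colon Q\to\mathcal I[1]$ be the boundary map. Composition with $\partial$ gives maps
\[
\Ext^2(Q,Q)\longleftarrow\Ext^1(\mathcal I,Q)\longrightarrow\Ext^2(\mathcal I,\mathcal I)_0 .
\]
They are isomorphisms, also in families, because $R\Hom(\cO,Q)$ and $R\Hom(Q,\cO)$ are vector bundles in degrees $0$ and $4$. Up to sign, they send the obstruction to deforming the quotient to the obstructions for $Q$ and for $\mathcal I$. The pairings agree because $\tr(a\partial b\partial)=\pm\tr(\partial a\partial b)$. So $[\Hilb^n(X)]^{\vir}$ is the usual Oh--Thomas class, for a canonical orientation.
\end{example}

\subsection{Quot scheme}
\begin{definition}
A \emph{framed family} of rank $r$ is a Calabi--Yau family $\cX\to B$ with an arbitrary map $\varphi\colon E_1\to E_0$ of rank $r$ vector bundles on $\cX$. We put
\[
E=\operatorname{coker}\varphi,\qquad\cY=Z(\det\varphi),\qquad\kappa=\det E_0\otimes\det E_1^\vee .
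\]
\end{definition}

Let $H_i=\pi_*\sHom(E_i,\cQ)$, a bundle of rank $rn$ on $\fM$. The scheme $\Quot(E_0,n)$ is open in the total space of $H_0$, so it is smooth over $\fM$. Composition with $\varphi$ gives a section $\sigma$ of $H_1$ on it, with zero scheme $\Quot(E,n)$. Define
\begin{equation}\label{eq:quot}
\begin{gathered}
[\Quot(E,n)]^{\vir}=e(H_1,\sigma)[\Quot(E_0,n)]^{\vir},\qquad
\Ovir=\sqrt{\td(T^{\vir})}\cap[\Quot(E,n)]^{\vir},\\
T^{\vir}=(H_0-H_1)+(H_0-H_1)^\vee-\FF .
\end{gathered}
\end{equation}
The first class has dimension zero. The second is the expression for the Riemann--Roch image of the Oh--Thomas virtual structure sheaf \cite[Thm.~6.1]{OT}.

\begin{prop}\label{prop:quot}
The classes \eqref{eq:quot} are compatible with base change, with \'etale maps and with disjoint unions, as in Proposition \ref{prop:vir}(3)--(5). Suppose that a sheaf $E$ on $\cX$ is flat over $B$, with Cohen--Macaulay fibres of pure dimension three. Then $E$ is the cokernel of an injective $\varphi$, and the classes do not depend on the choice of such a $\varphi$.
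\end{prop}
\begin{proof}
The first claim follows from Proposition \ref{prop:vir} and bivariance. For the second, the kernel of a surjection from a vector bundle onto $E$ is locally free, by flatness and the Auslander--Buchsbaum formula.

Any two surjections onto $E$ are dominated by a third. So it suffices to compare $E_0$ with a bundle $E_0'$ surjecting onto it, with kernel $G$. Put $H_G=\pi_*\sHom(G,\cQ)$. There are exact sequences $0\to H_i\to H_i'\to H_G\to0$ for $i=0,1$, so $T^{\vir}$ is unchanged. The image $\sigma_G$ of $\sigma'$ in $H_G$ is a regular section, which cuts out $\iota\colon\Quot(E_0,n)\hookrightarrow\Quot(E'_0,n)$. Hence
\[
e(H_1',\sigma')=e(H_1,\sigma)\circ e(H_G,\sigma_G)=e(H_1,\sigma)\circ\iota^!,
\]
and Proposition \ref{prop:vir}(2) concludes the proof.
\end{proof}

\begin{prop}\label{prop:FM}
For $E=\cE_{\overline r}$, the classes \eqref{eq:quot} are $(-1)^{rn}$ times those of \cite{FM}.
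\end{prop}
\begin{proof}
Take for $\varphi$ the diagonal matrix with $r_i$ entries equal to $x_i$. The class of \cite{FM} is
\[
\sqrt e\big(F\oplus H_1\oplus H_1^\vee,(s,\sigma,0)\big)[\mathcal A],
\]
with $\Lambda\oplus H_1^\vee$ positive. Declaring $\Lambda\oplus H_1$ positive instead multiplies it by $(-1)^{rn}$. Now use \eqref{eq:red} with $I=H_1$, and Example \ref{ex:OT}(i). The two virtual tangent classes agree, since $T_{\mathcal A}-F+\Omega_{\mathcal A}=H_0+H_0^\vee-\FF$.
\end{proof}

\section{The partition function}
\subsection{Invariants}
For a framed family, the Quot-to-Chow morphism $\rho$ is proper, and its image lies in $\Sym^n\cY$. Put
\[
\mathsf Z(q)=\sum_{n\ge0}q^n\rho_*\Ovir\ \in\ \prod_{n\ge0}A_*(\Sym^n\cY)\,q^n .
\]
The target is a commutative ring. Its product is the exterior product, followed by $\Delta_B^!$ and by pushforward along the addition of cycles.

Let $\delta_n\colon\cY\to\Sym^n\cY$ be the small diagonal, and let $\psi_k$ multiply classes of dimension $i$ by $k^{-i}$. For $f_m\in A_*(\cY)$, define
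\[
\Exp\Big(\sum_{m\ge1}f_mq^m\Big)=\exp\Big(\sum_{k,m\ge1}\frac{q^{km}}k\,\delta_{km*}\psi_kf_m\Big).
\]
Let $T=T_{\cX/B}$, $c=c_1(\kappa)$ and $[D]=e(\kappa,\det\varphi)[\cX]$. Put
\begin{equation}\label{eq:g}
g_m=\ch(T-T^\vee)\,\td(T)\,\frac{e^{mc/2}-e^{-mc/2}}{c}\cap[D]\ \in A_*(\cY).
\end{equation}
The pushforward of $g_m$ to $\cX$ represents $(T-T^\vee)[\kappa^m]$. If $\varphi$ is injective, then $[D]=[E]$, and $g_m$ represents $(T-T^\vee)\otimes\kappa^{m/2}\otimes\cO_{mD}$.

\begin{theorem}\label{thm:main}
For every framed family, $\mathsf Z(q)=\Exp\big(\sum_{m\ge1}g_mq^m\big)$.
\end{theorem}

In the equivariant setting, suppose that $Y^\TT$ is proper. Then so is $(\Sym^nY)^\TT$, and integration is defined by localisation. It is a ring homomorphism, and it turns $\psi_k$ into the substitution $t\mapsto t^k$. So it turns $\Exp$ into the usual plethystic exponential. Since
\begin{equation}\label{eq:geom}
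\sum_{m\ge1}[\kappa^m]\,q^m=-\frac{[\kappa]}{[\kappa^{1/2}q][\kappa^{1/2}q^{-1}]},
\end{equation}
Theorem \ref{thm:main} implies \eqref{eq:main}.

\subsection{Locality}
For a closed subset $Z$ of a smooth scheme $M$, let $A^d_Z(M)$ be the Chow group of cycles on $Z$ of codimension $d$ in $M$. These groups pull back along all morphisms of smooth schemes \cite[Ch.~8]{Ful}. Fix $n$, $r$ and $d$.

\begin{definition}
A \emph{local class} $\xi$ assigns to every framed family of rank $r$ a class $\xi(\cX)\in A^d_{\cY^n}(\cX^n)$, subject to two conditions.
\begin{enumerate}
\item It commutes with base change along all morphisms $B'\to B$ of smooth schemes.
\item Let $u\colon\cX'\to\cX$ be \'etale, and give $\cX'$ the pullbacks of $\omega$ and $\varphi$. Then $\xi(\cX')$ and $(u^n)^*\xi(\cX)$ agree on $U_u$.
\end{enumerate}
\end{definition}

Let the torus $\{t_1t_2t_3t_4=1\}\times(\C^*)^{2r}$ act on the framed fourfold
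\begin{equation}\label{eq:model}
\C^4,\qquad E_0=\bigoplus_{l=1}^rw_l\,\cO,\qquad E_1=\bigoplus_{l=1}^rw_ly_l\,\cO,\qquad\varphi=0,
\end{equation}
where the coordinate $x_a$ has weight $t_a$. Take its Borel family over $B_0=(\PP^d)^{3+2r}$, and pull it back along each of the $n$ projections $B_0^n\to B_0$. The disjoint union of these $n$ \emph{sheets} is a framed family over $B_0^n$. We call it the \emph{model family}.

\begin{theorem}\label{thm:local}
A local class which vanishes on the model family vanishes on every framed family.
\end{theorem}

\subsubsection{Tautological classes}
Let $G=\mathrm{GL}_r\times\mathrm{GL}_r$ act on the space $\Mat$ of $r\times r$ matrices, and let $\Det\subset\Mat$ be the locus of singular matrices. Put
\[
\mathsf R_k=A^*_{G^k,\,\Det^k}(\Mat^k)\otimes\Q\big[c_2^{(j)},c_3^{(j)},c_4^{(j)}:1\le j\le k\big].
\]
The first factor is the $G^k$-equivariant Chow group with supports. An element $\gamma\in\mathsf R_k$ gives a class $\gamma(\cX)\in A^*_{\cY^k}(\cX^k)$. To obtain it, pull back along the map $\cX^k\to[\Mat/G]^k$ defined by $\varphi$, and let $c_i^{(j)}$ be the class $c_i(T)$ on the $j$-th factor.

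A partition $\Pi$ of $\{1,\dots,n\}$ into blocks $\Pi_1,\dots,\Pi_k$ defines a diagonal $\delta_\Pi\colon\cX^k\to\cX^n$. A \emph{tautological class} is an expression
\[
\eta=\sum_\Pi\delta_{\Pi*}\gamma_\Pi,\qquad\gamma_\Pi\in\mathsf R_k\ \text{ of degree }d-4(n-k).
\]
Tautological classes are local. Indeed, pushforward commutes with Gysin pullback from the base, and the preimage of $\delta_\Pi(\cX^k)$ in $U_u$ is $\delta_\Pi(\cX'^k)\cap U_u$.

\begin{lemma}\label{lem:indep}
If $\eta$ vanishes on the model family, then $\gamma_\Pi=0$ for all $\Pi$.
\end{lemma}
\begin{proof}
We first show, by the standard argument with orbits, that $A_*^{G^k}(\Det^k)\to A_*^{G^k}(\Mat^k)$ is injective. There are finitely many orbits. The stabiliser of an orbit $O$ is an extension of a product of general linear groups by a unipotent group, so $A^*_{G^k}(O)$ is a polynomial ring. The normal bundle of $O$ is $\bigoplus_j\Hom(\ker\varphi_j,\operatorname{coker}\varphi_j)$, and its Euler class is non-zero.

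Suppose that a class in the kernel comes from a closed union $Z$ of orbits, and let $O$ be an orbit open in $Z$. By the self-intersection formula, the restriction of the class to $O$ is killed by the Euler class. So this restriction is zero, and the class comes from $Z\setminus O$. By induction the class is zero.

Thus $\mathsf R_k$ embeds in the polynomial ring on the Chern classes of $k$ copies of $E_0$ and $E_1$ and on the $c_i^{(j)}$. In degrees at most $d$, this ring embeds in $A^*(B_0^n)$ by evaluation on $k$ distinct sheets.

Now fix $\Pi$, and assume by induction that $\gamma_{\Pi'}=0$ for all strictly finer $\Pi'$. In the model family, consider the component of $\cX^n$ on which the points of $\Pi_j$ lie on the $j$-th sheet. It is a vector bundle over $B_0^n$. It meets the diagonal of $\Pi'$ only if $\Pi'$ refines $\Pi$. So the restriction of $\eta$ to it is
\[
\gamma_\Pi\cdot\prod_j\big(c_4^{(j)}\big)^{|\Pi_j|-1}\in A^d(B_0^n),
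\]
and $\gamma_\Pi=0$.
\end{proof}

\subsubsection{Generic families}
Let $P_a$ be the variety of idempotent $m\times m$ matrices of rank $a$. It is affine, and it is an affine bundle over a Grassmannian. Let
\[
P=P_4\times P_r\times P_r\times\A^M .
\]
The images of the three idempotents are bundles $\cV,\cE_0,\cE_1$ on $P$. We write $\cO^m=\cV\oplus\cV'$.

Let $\cN$ be a bundle on $P$ with $[T_P]-[\cN]=[\cV]$ in $K$-theory, and put $L=K_P\otimes\det\cN$. Let $\mathsf H$ be a finite-dimensional space of sections of $\cN\oplus L\oplus\sHom(\cE_1,\cE_0)$ which surjects onto the sum of the fibres at any $n$ distinct points. Define
\[
\cU=\{(s,\omega,\varphi;p)\in\mathsf H\times P:\ s(p)=0,\ ds_p\text{ is surjective},\ \omega(p)\ne0\}.
\]
By adjunction, $\cU\to\mathsf H$ is a framed family. We call such families \emph{generic}.

\begin{lemma}\label{lem:span}
On a generic family, every class in $A^d_{\cY^n}(\cU^n)$ is tautological.
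\end{lemma}
\begin{proof}
The scheme $\cU^n$ is stratified by the images under the $\delta_\Pi$ of the spaces $\Conf_k(\cU)\subset\cU^k$ of distinct points. By the localisation sequence, it suffices to show that $\mathsf R_k$ spans $A_*(\cY^k\cap\Conf_k(\cU))$.

By the choice of $\mathsf H$, the equations $s(p_1)=\dots=s(p_k)=0$ define a subbundle of the trivial bundle with fibre $\mathsf H$ over $\Conf_k(P)$. This subbundle surjects onto $\sHom(\cE_1,\cE_0)^{\boxplus k}$, and it contains $\Conf_k(\cU)$ as an open set. Let $\mathcal D\to P$ be the bundle of singular maps $\cE_1\to\cE_0$. Then $\cY^k\cap\Conf_k(\cU)$ is open in an affine bundle over an open subset of $\mathcal D^k$. So its Chow group is a quotient of $A_*(\mathcal D^k)$.

The frame bundle of $(\cV,\cE_0,\cE_1)$ is an affine bundle over an open subset of a representation of $\mathrm{GL}_4\times G$. So $A_*(\mathcal D^k)$ is a quotient of $A_*^{(\mathrm{GL}_4\times G)^k}(\Det^k)$. This last group is $A_*^{G^k}(\Det^k)$ tensored with the polynomials in the Chern classes of $k$ copies of $\cV$. Finally, on $\cU$ we have $[\cV]=[T]$ and $c_1(T)=0$.
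\end{proof}

\begin{lemma}\label{lem:affine}
Let $Z$ be an affine closed subscheme of a scheme $M$. There is an \'etale morphism $u\colon M'\to M$ with $M'$ affine and $u^{-1}(Z)\cong Z$.
\end{lemma}
\begin{proof}
Let $J\to M$ be a torsor under a vector bundle $V$, with $J$ affine. It is trivial over $Z$. So the pullback of $V$ to $J|_Z$ has a tautological section, whose zero scheme is a copy of $Z$. Extend this section to $J$. The zero scheme of the extension is affine and restricts to $Z$ over $Z$. It is \'etale over $M$ along $Z$, because the vertical derivative there is the identity. Now invert a function which equals $1$ on $Z$ and vanishes on the non-\'etale locus.
\end{proof}

\begin{lemma}\label{lem:approx}
For every framed family $\cX$ there are an affine bundle $j\colon W\to\cX^n$, a generic family $\cU$ and a morphism $h\colon W\to\cU^n$ such that $j^*\xi(\cX)=h^*\xi(\cU)$ for all local classes $\xi$.
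\end{lemma}
\begin{proof}
Choose $j$ with $W$ affine, and change the base to $W$. The new family has a tautological tuple of sections $x=(x_1,\dots,x_n)$, and $j^*\xi(\cX)=x^*\xi(\cX_W)$. The union of the sections is finite over $W$, hence affine. Apply Lemma \ref{lem:affine} to it, and call the resulting affine family $\cX'\to W$. The tuple $x$ lifts to $U_u$, so $j^*\xi(\cX)=x^*\xi(\cX')$. It remains to show that $\cX'$ is open in a base change of a generic family.

The bundles $T,E_0,E_1$ on $\cX'$ are direct summands of some $\cO^m$. So there is a closed embedding $\cX'\subset W\times P'$, with $P'=P_4\times P_r\times P_r\times\A^{M'}$, along which $\cV,\cE_0,\cE_1$ restrict to $T,E_0,E_1$. Its normal bundle $N'$ satisfies $N'\oplus\cV\cong T_{P'}$ on $\cX'$, since $\cX'$ is affine.

Put $P=P'\times\A^m$ and $\cN=T_{P'}\oplus\cV'$. Then $[T_P]-[\cN]=[\cV]$. The normal bundle of $\cX'$ in $W\times P$ is $N'\oplus\cO^m\cong\cN|_{\cX'}$. Let $\mathcal I$ be the ideal of $\cX'$, and lift the isomorphism $\cN^\vee|_{\cX'}\cong\mathcal I/\mathcal I^2$ to a map $s\colon\cN^\vee\to\mathcal I$. By Nakayama's lemma, $\cX'$ is open in $Z(s)$.

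By adjunction, $\omega$ is a section of $L|_{\cX'}$. Extend $\omega$ and $\varphi$ to $W\times P$. The triple $(s,\omega,\varphi)$ then lies in $\cO(W)\otimes\mathsf H$, for some finite-dimensional space $\mathsf H$ of sections on $P$. Since $P$ is affine, we can enlarge $\mathsf H$ so that it separates any $n$ points. This gives a morphism $W\to\mathsf H$ such that $\cX'$ is an open framed subfamily of $\cU\times_{\mathsf H}W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\xi$ vanish on the model family, and let $\cX\to B$ be any framed family. Apply Lemma \ref{lem:approx} to the disjoint union of these two families, over $B\sqcup B_0^n$. By Lemma \ref{lem:span}, we have $\xi(\cU)=\eta(\cU)$ for a tautological class $\eta$. So the local class $\xi-\eta$ vanishes both on $\cX$ and on the model family. Hence $\eta$ vanishes on the model family. By Lemma \ref{lem:indep} we have $\eta=0$, and therefore $\xi(\cX)=0$.
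\end{proof}

\subsection{The closed formula}
We use the following theorem. Its orientation is recalled in \cite[App.~A]{FM}.

\begin{theorem}[Kool--Rennemo {\cite[Thm.~1.1 and Sec.~1.5]{KR}}]\label{thm:KR}
For the data \eqref{eq:model}, with $y=y_1\cdots y_r$ and with $\Lambda$ positive,
\begin{multline*}
\sum_{n\ge0}q^n\chi\Big(\Quot_{\C^4}(E_0,n),\ \Ovir\otimes\Lambda_{-1}H_1^\vee\otimes(\det H_1)^{1/2}\Big)\\
=\Exp\left(\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3][t_4]}\,\frac{[y]}{[y^{1/2}q][y^{1/2}q^{-1}]}\right).
\end{multline*}
\end{theorem}

Here $\Ovir$ on $\Quot(E_0,n)$ is represented by $\sqrt{\td(H_0+H_0^\vee-\FF)}\cap[\Quot(E_0,n)]^{\vir}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First consider the equivariant fourfold \eqref{eq:model}. We have
\[
\ch\big(\Lambda_{-1}H_1^\vee\otimes(\det H_1)^{1/2}\big)=e(H_1)\big/\sqrt{\td(H_1+H_1^\vee)} .
\]
By Example \ref{ex:OT}(i) and virtual Riemann--Roch, the integral of $\mathsf Z(q)$ is the left-hand side of Theorem \ref{thm:KR}. Since $\kappa=y^{-1}$, equation \eqref{eq:geom} shows that the integral of $\Exp(\sum g_mq^m)$ is the right-hand side. Integration is injective on $A_*^\TT(\Sym^n\C^4)$, since this is a free module of rank one whose generator has non-zero integral. So the theorem holds for \eqref{eq:model}.

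Both sides commute with base change and are multiplicative under disjoint unions of fourfolds. For $\mathsf Z(q)$, this is Proposition \ref{prop:quot}. Hence the theorem holds for all model families.

Now fix $n$, and let $a\colon\cY^n\to\Sym^n\cY$ be the quotient map. Then $a_*$ identifies $A_*(\cY^n)^{\mathfrak S_n}$ with $A_*(\Sym^n\cY)$ \cite[Ex.~1.7.6]{Ful}. This identification commutes with base change, and with pullback to $U_u$ and $(\Sym^n\cX')^\circ$. Let $\xi$ be the invariant class with $a_*\xi=n!\,\rho_*\Ovir$. By Proposition \ref{prop:quot}, each graded piece of $\xi$ is a local class.

Put $\ell_N=\sum_{km=N}\frac1k\psi_kg_m$, and define
\begin{equation}\label{eq:eta}
\eta=\sum_\Pi\delta_{\Pi*}\Big(|\Pi_1|!\,\ell_{|\Pi_1|}\times_B\dots\times_B|\Pi_k|!\,\ell_{|\Pi_k|}\Big).
\end{equation}
This class is invariant. Its graded pieces are tautological, because $[D]$ is the pullback of $[\Det]$. By the exponential formula, $a_*\eta$ is $n!$ times the coefficient of $q^n$ in $\Exp(\sum g_mq^m)$.

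So every graded piece of $\xi-\eta$ is a local class which vanishes on the model family. By Theorem \ref{thm:local}, $\xi=\eta$.
\end{proof}

The case $\varphi=0$ is the following statement.

\begin{corollary}\label{cor:M4}
Let $X$ be a Calabi--Yau fourfold with $X^\TT$ proper, and let $E_0,E_1$ be equivariant bundles of the same rank. Then
\[
\sum_{n\ge0}q^n\chi\Big(\Quot_X(E_0,n),\ \Ovir\otimes\Lambda_{-1}H_1^\vee\otimes(\det H_1)^{1/2}\Big)
\]
equals the right-hand side of \eqref{eq:main}, with $\kappa=\det E_0\otimes\det E_1^\vee$.
\end{corollary}

\subsection{Factorisation}
For a line bundle $L$ on $Y$, let $L^{(n)}$ be the descent of $L^{\boxtimes n}$ to $\Sym^nY$. The substitution $q\mapsto qL^{1/2}$ multiplies the coefficient of $q^n$ by $e^{c_1(L^{(n)})/2}$. It is a ring homomorphism.

\begin{theorem}\label{thm:fact}
Let $0\to E'\to E\to E''\to0$ be an exact sequence of equivariant maximal Cohen--Macaulay sheaves on a divisor $Y\subset X$. Then
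\[
\mathsf Z_E(q)=\mathsf Z_{E'}\big(q\,\kappa''^{\,1/2}\big)\cdot\mathsf Z_{E''}\big(q\,\kappa'^{\,-1/2}\big).
\]
\end{theorem}
\begin{proof}
We have $D=D'+D''$. Twist the sequence $0\to\cO_{mD''}(-mD')\to\cO_{mD}\to\cO_{mD'}\to0$ by $\kappa^{m/2}$. This gives
\[
g_m(E)=e^{mc_1(\kappa'')/2}g_m(E')+e^{-mc_1(\kappa')/2}g_m(E'').
\]
Moreover $\delta_n^*L^{(n)}=L^n$ and $\psi_k(e^{mc_1(L)/2}f)=e^{kmc_1(L)/2}\psi_kf$. So the substitution commutes with $\Exp$, and the claim follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{Cohomological limit}
\begin{corollary}\label{cor:coh}
For every framed family,
\[
\sum_{n\ge0}q^n\rho_*[\Quot(E,n)]^{\vir}=\exp\Big(\sum_{k,m\ge1}\frac mk\,q^{km}\,\delta_{km*}\big(c_3(T)\cap[D]\big)\Big).
\]
If $Y^\TT$ is proper, the integral of this series is $\mathrm M(q)^{\int_Dc_3(T_X)}$.
\end{corollary}
\begin{proof}
Since $c_1(T)=0$, the lowest term of $\ch(T-T^\vee)$ is $c_3(T)$. So $g_m$ lies in dimensions at most zero, and its part of dimension zero is $m\,c_3(T)\cap[D]$. Take the part of dimension zero in Theorem \ref{thm:main}, and use $\mathrm M(q)=\Exp(\sum mq^m)$.
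\end{proof}

For example, let $X\subset\PP^5$ be a smooth sextic, so that $c_3(T_X)=-70H^3$. For every $Y\in|dH|$, however singular or non-reduced, $\sum_nq^n\deg[\Hilb^n(Y)]^{\vir}=\mathrm M(q)^{-420d}$.

\section{Singular threefolds}
\subsection{Thickenings}
An \emph{admissible family} is a flat local complete intersection morphism $\cY\to B$ of relative dimension three, with a section $\theta$ generating $\mathcal T^1\otimes K^{-1}$. Here $\mathcal T^1=\mathcal Ext^1(\mathbb L_{\cY/B},\cO)$, and $K$ is the relative dualising sheaf. We fix a $B$-flat sheaf $E$ on $\cY$ with maximal Cohen--Macaulay fibres.

A \emph{thickening} is a Calabi--Yau family which contains $\cY$ as a relative Cartier divisor and induces $\theta$. The last condition means that $\theta$ is the composite $K\cong\cO_\cY(\cY)\to\mathcal T^1$, where the isomorphism is given by adjunction and $\omega$.

\begin{lemma}\label{lem:thick}
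Suppose that $B$ and $\cY$ are affine. Then a thickening exists, and the classes \eqref{eq:quot} on $\Quot(E,n)$ do not depend on it. They are compatible with base change and with \'etale maps between such affine families.
\end{lemma}
\begin{proof}
\emph{Existence.} Embed $\cY$ in $B\times P'$, with $P'$ smooth and affine, and let $\mathcal C$ be the conormal bundle. Since $\cY$ is affine, $\theta$ is an element of $\Ext^1(\mathbb L_{\cY/B},K^{-1})$, and it is represented by a map $\lambda\colon\mathcal C\to K^{-1}$. To say that $\theta$ generates is to say that
\[
(d,\lambda)\colon\mathcal C\to\Omega_{P'}|_\cY\oplus K^{-1}
\]
is a subbundle. The quotient has rank four. It is the extension of $\mathbb L_{\cY/B}$ by $K^{-1}$ defined by $\theta$, so it does not depend on the embedding. We may therefore take $P'=P_4\times\A^M$, in such a way that the quotient is $\cV|_\cY$.

The conormal bundle of $\cY$ in $B\times P'\times\A^m$ is then
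\[
\mathcal C\oplus\cO^m\cong(\Omega_{P'}\oplus\cV')|_\cY\oplus K^{-1}.
\]
The projection to $K^{-1}$ extends $\lambda$, so it still represents $\theta$. Hence $d$ embeds its kernel $(\Omega_{P'}\oplus\cV')|_\cY$ in the cotangent bundle of $P'\times\A^m$ as a subbundle of corank four.

Lift the inclusion of this kernel to a map from $\Omega_{P'}\oplus\cV'$ to the ideal of $\cY$, and let $\cX$ be its zero scheme. Along $\cY$, it is smooth over $B$ of relative dimension four. It contains $\cY$ with conormal sheaf $K^{-1}$, and so as a relative Cartier divisor. Shrink $\cX$ to a smooth affine neighbourhood of $\cY$. Adjunction gives a trivialisation of $K_{\cX/B}|_\cY$ which induces $\theta$. Extend it to a section $\omega$, and remove the zeros of $\omega$.

\emph{Independence.} Let $\cX_0,\cX_1$ be thickenings. By Proposition \ref{prop:quot}, passing to an \'etale neighbourhood of $\cY$ does not change the classes. By Lemma \ref{lem:affine} we may assume that both are affine. The two first-order neighbourhoods of $\cY$ are square-zero extensions by $K^{-1}$ with the same class, so they are isomorphic as extensions.

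Since $\cX_1\to B$ is smooth, this isomorphism extends to a $B$-morphism $\cX_2\to\cX_1$ from an \'etale neighbourhood $\cX_2\to\cX_0$ of $\cY$ \cite[Tag 07M7]{Stacks}. The extension is an isomorphism on relative cotangent bundles along $\cY$. So, after shrinking, $\cX_2$ is also an \'etale neighbourhood of $\cY$ in $\cX_1$.

The two forms $\omega_0,\omega_1$ on $\cX_2$ agree along $\cY$, because they give the same adjunction isomorphism. Thus $(1-z)\omega_0+z\omega_1$ makes a neighbourhood of $\cY\times\A^1$ in $\cX_2\times\A^1$ a Calabi--Yau family over $B\times\A^1$. The two classes are the restrictions to $z=0$ and $z=1$ of one class on $\Quot(E,n)\times\A^1$. So they are equal.

\emph{Compatibilities.} Thickenings pull back under base change. An affine \'etale map to $\cY$ extends to an \'etale map to an affine thickening \cite[Tag 04D1]{Stacks}. So Proposition \ref{prop:quot} applies.
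\end{proof}

\subsection{Descent}
The classes \eqref{eq:g} make sense without a thickening. Let $\cY_i$ be the reduced irreducible components of $\cY$, and write $[E]=\sum r_i[\cY_i]$. Thickenings of affine open sets show that $\cY_i$ is a local complete intersection over $B$, and that $\cY_j\cap\cY_i$ is a Cartier divisor on $\cY_i$. In \eqref{eq:g}, we use
\begin{equation}\label{eq:intrinsic}
[D]=[E],\qquad T=\mathbb L^\vee_{\cY/B}+K,\qquad\kappa|_{\cY_i}=K_{\cY_i/B}^{r_i}\Big(\sum_{j\ne i}r_j\,(\cY_j\cap\cY_i)\Big).
\end{equation}
By adjunction, this agrees with the previous definition when a thickening exists. The resulting $g_m$ commute with smooth base change and with \'etale pullback.

A \emph{chart} consists of a smooth map $B'\to B$ and an \'etale map $\cY'\to\cY\times_BB'$, with $B'$ and $\cY'$ affine. Put $\Sigma=\Sym^n\cY$, $\Sigma'=(\Sym^n\cY')^\circ$ and $N=\Quot(E,n)$. Then $\Sigma'\to\Sigma$ is smooth, and $N\times_\Sigma\Sigma'$ is open in the Quot scheme of $\cY'/B'$. So it carries the classes of Lemma \ref{lem:thick}.

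\begin{theorem}\label{thm:intrinsic}
For every admissible family there are unique classes $[N]^{\vir}$ and $\Ovir$ which pull back to the classes of Lemma \ref{lem:thick} on every chart. They commute with base change, and they agree with \eqref{eq:quot} if a thickening exists. Theorem \ref{thm:main} and Corollary \ref{cor:coh} hold for them, with the conventions \eqref{eq:intrinsic}.
\end{theorem}
\begin{proof}
Call a chart \emph{faithful} if there are an affine bundle $W\to\Sigma$ and a $\Sigma$-morphism $w\colon W\to\Sigma'$. Such a $w$ is a morphism of smooth $\Sigma$-schemes, so it has a Gysin map. Composing pullback to $\Sigma'$ with $w^!$ gives pullback to $W$. Hence pullback to a faithful chart is injective on $A_*(\Sigma)$ and on $A_*(N)$.

Faithful charts exist. Choose affine bundles $W\to\Sigma$ and $\widetilde B\to B$ with affine total spaces. The map $W\to B$ lifts to a closed embedding $W\subset B'=\widetilde B\times\A^M$. Let $Z\subset\cY\times_BW\subset\cY\times_BB'$ be the support of the universal cycle. It is finite over $W$, hence affine. Apply Lemma \ref{lem:affine} to $Z$ to get $\cY'$. The \'etale map $\Sigma'\to\Sigma\times_BB'$ is bijective on closed points over the graph $W$. So it is an isomorphism over $W$, and this gives $w$.

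Let $v_1,v_2$ be the classes (either $[\,\cdot\,]^{\vir}$ or $\Ovir$) on two charts. The product chart $(B_1'\times_BB_2',\ \cY_1'\times_\cY\cY_2')$ has $\Sigma'=\Sigma'_1\times_\Sigma\Sigma_2'$. By Lemma \ref{lem:thick}, $v_1$ and $v_2$ have the same pullback to it.

Take the first chart to be faithful, and let $v\in A_*(N)$ be the class whose pullback to $N\times_\Sigma W$ is $w^!v_1$. Pull back the equality of $v_1$ and $v_2$ along $(w,\mathrm{id})$. We find that $v$ and $v_2$ agree over $W\times_\Sigma\Sigma_2'$, which is an affine bundle over $\Sigma_2'$. So $v$ pulls back to $v_2$. This proves existence, and uniqueness follows from injectivity.

Given $B_1\to B$, take a faithful chart and pull it back to an affine bundle over $B'\times_BB_1$ with affine total space. The result is a faithful chart for $\cY\times_BB_1$, since affine bundles have sections over affine schemes. So base change follows from Lemma \ref{lem:thick}. If $\cY$ has a thickening $\cX$, apply Lemma \ref{lem:affine} to $Z\subset\cX\times_BB'$ instead. This gives a faithful chart with a thickening \'etale over $\cX\times_BB'$, on which the two definitions agree.

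Finally, $\Exp(\sum g_mq^m)$ is compatible with pullback to a chart. This follows from \eqref{eq:eta}, since diagonals pull back to diagonals on $U_u$. On a faithful chart the formula holds by Lemma \ref{lem:thick} and Theorem \ref{thm:main}. By injectivity it holds on $\Sigma$. Corollary \ref{cor:coh} is its part of dimension zero.
\end{proof}

If $[E]=r[Y]$, then $\kappa=K_Y^r$ on each component. Since $\td(\mathbb L_Y^\vee)\cap[Y]$ represents $\cO_Y$, the class $g_m$ represents $(\mathsf T-\mathsf T^\vee)K_Y^{1/2}[K_Y^{rm}]/[K_Y]$. Together with \eqref{eq:geom}, this gives the formula of Theorem \ref{thm:C}.

\begin{example}
Let $Y$ be a projective threefold with isolated hypersurface singularities, and let $\TT$ be trivial. Then $\mathcal T_Y^1\otimes K_Y^{-1}$ is a cyclic module over an Artin ring. Its generators form a non-empty open subset of an affine space. Using this open set as a base, we see that the virtual class does not depend on $\theta$. So $[\Hilb^n(Y)]^{\vir}$ is canonically defined, whether or not $Y$ is smoothable, and
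\[
\sum_{n\ge0}q^n\deg[\Hilb^n(Y)]^{\vir}=\mathrm M(q)^{\int_Y(c_3-c_1c_2)(\mathbb L_Y^\vee)}.
\]
\end{example}

\subsection{The role of the hypothesis}
For a projective divisor in a Calabi--Yau fourfold, let $\nu(Y,E)=\int_{[E]}c_3(T_X)$ be the coefficient of $q$ in $\cZ_E(q)$. It has three properties:
\begin{enumerate}
\item it is constant in flat families;
\item it is additive in short exact sequences, which is the factorisation to first order in $q$;
\item it equals $\int_{Y'}(c_3-c_1c_2)(T_{Y'})$ if $E$ is a line bundle on a smooth component $Y'$ of $Y$.
\end{enumerate}

\begin{prop}\label{prop:sharp}
No invariant of maximal Cohen--Macaulay sheaves on all projective threefolds with hypersurface singularities has these three properties.
\end{prop}
\begin{proof}
Let $Y=Y_1\cup Y_2$ be a union of two hyperplanes in $\PP^4$. The number in (3) is $4-24=-20$, both for $\PP^3$ and for a smooth quadric threefold. Smoothing $Y$ gives $\nu(Y,\cO_Y)=-20$. The sequence $0\to\cO_{Y_1}(-1)\to\cO_Y\to\cO_{Y_2}\to0$ gives $\nu(Y,\cO_Y)=-40$.
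\end{proof}

In this example $\mathcal T^1_Y\otimes K_Y^{-1}\cong\cO_{\PP^2}(5)$, which is not generated by one section.

\appendix
\section{The orientation}
\begin{prop}\label{prop:or}
For every non-zero sheaf $Q$ of finite length on a Calabi--Yau fourfold, the space $\Ext^2(Q,Q)$ has a canonical orientation with the following properties.
\begin{enumerate}
\item[(a)] On $(\C^4,dx)$ it is induced by $\Lambda$. It is preserved by volume-preserving isomorphisms of formal neighbourhoods of the support.
\item[(b)] If $Q=Q_1\oplus Q_2$ with disjoint supports, it is the product orientation.
\item[(c)] It is continuous in families of sheaves on a Calabi--Yau family along which all $\dim\Ext^i(Q,Q)$ are constant.
\item[(d)] For a complex $G\to F\to G^\vee$ as in Lemma \ref{lem:OT}, the induced orientations of the fibres of $F$ form an orientation of $F$.
\end{enumerate}
\end{prop}
\begin{proof}
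Identify the formal neighbourhoods of the $k$ points of the support with those of $k$ distinct points of $\C^4$, in such a way that $\omega=dx$. This is possible by integrating the coefficient of $\omega$ in one variable. Call such coordinates \emph{adapted}. They identify $\Ext^2(Q,Q)$ with $I^\perp/I$, where $I\subset F$ is the image of the Koszul differential. We give it the orientation induced by $\Lambda$.

Any two adapted coordinate systems are joined by a path. Indeed, $\Conf_k(\C^4)$ is connected. The group of volume-preserving formal automorphisms of $(\C^4,0)$ is connected too, since $g\mapsto z^{-1}g(zx)$ retracts it to $\mathrm{SL}_4$. Along such a path, the Koszul complex and the identification of its cohomology with the fixed space $\Ext^*(Q,Q)$ vary continuously. The ranks of the differentials are constant. So the orientation is constant, which proves (a).

For (b), write $V=V_1\oplus V_2$. The Koszul complex is the orthogonal sum of the complexes of $V_1$ and $V_2$ and an off-diagonal part. The off-diagonal part is acyclic, so $I^{\mathrm{off}}$ is maximal isotropic in $F^{\mathrm{off}}$. We must show that it lies in the same family as $\Lambda^{\mathrm{off}}$.

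Translate the support of $V_2$ by $ze_4$, and let $z\to\infty$ along a path on which the supports stay disjoint. On the two off-diagonal blocks, $z^{-1}d$ tends to $\pm e_4\wedge-$, which is also acyclic. Hence $I^{\mathrm{off}}$ tends to $\Lambda^{\mathrm{off}}$, as required.

For (c), choose holomorphic fibrewise coordinates with $\omega=dx$ near the support of a given sheaf, with disjoint images for distinct points. They are adapted for all nearby sheaves. The Koszul complexes then form a holomorphic family in which $\Lambda$ is a subbundle. If the dimensions of the $\Ext$ groups are constant, then $I$ is a subbundle too, and (c) follows.

For (d), the orientations are continuous on the strata of a finite algebraic stratification, by (c). So it suffices to prove continuity along a smooth curve germ with special point $0$. Let $\mathcal H$ be the middle cohomology over the germ, and let $I\subset F$ be the saturation of the image of $G$. Then $\mathcal H/\text{torsion}=I^\perp/I$.

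The fibre of this bundle at $0$ is the reduction of $\Ext^2(Q_0,Q_0)$ along the isotropic subspace $I_0/\im(G_0)$. This subspace is the image of the torsion of $\mathcal H$. So the orientations of $F$ are continuous if and only if those of $\mathcal H/\text{torsion}$ are, where at $0$ we use this reduction. The latter condition involves only $\mathcal H^2(\FF)$, its pairing and its base change maps. We may therefore check it with the holomorphic Koszul complex used in (c). There it holds because $\Lambda$ is a subbundle.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).
\bibitem{Bo1} A.~Bojko, \emph{Wall-crossing for zero-dimensional sheaves and Hilbert schemes of points on Calabi--Yau 4-folds}, arXiv:2102.01056.
\bibitem{Bo2} A.~Bojko, \emph{Wall-crossing for punctual Quot-schemes}, arXiv:2111.11102.
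\bibitem{BKLT} A.~Bojko, N.~Kuhn, H.~Liu and F.~Thimm, \emph{Wall-crossing for equivariant DT4 invariants}, arXiv:2608.23515.
\bibitem{CK} Y.~Cao and M.~Kool, \emph{Zero-dimensional Donaldson--Thomas invariants of Calabi--Yau 4-folds}, Adv. Math. 338 (2018).
\bibitem{CL} H.-L.~Chang and J.~Li, \emph{Semi-perfect obstruction theory and Donaldson--Thomas invariants of derived objects}, Comm. Anal. Geom. 19 (2011).
\bibitem{EG} D.~Edidin and W.~Graham, \emph{Riemann--Roch for equivariant Chow groups}, Duke Math. J. 102 (2000).
\bibitem{FM} N.~Fasola and S.~Monavari, \emph{Tetrahedron instantons in Donaldson--Thomas theory}, arXiv:2306.07145.
\bibitem{FMR} N.~Fasola, S.~Monavari and A.~T.~Ricolfi, \emph{Higher rank K-theoretic Donaldson--Thomas theory of points}, Forum Math. Sigma 9 (2021).
\bibitem{Fr} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983).
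\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{Jou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973.
\bibitem{Kaz} M.~Kazarian, \emph{Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys 58 (2003).
\bibitem{KP} Y.-H.~Kiem and H.~Park, \emph{Localizing virtual cycles for Donaldson--Thomas invariants of Calabi--Yau 4-folds}, arXiv:2012.13167.
\bibitem{KN} T.~Kimura and G.~Noshita, \emph{Gauge origami of the conifold $\times\,\C$}, arXiv:2609.23556.
\bibitem{KR} M.~Kool and J.~V.~Rennemo, \emph{Proof of a magnificent conjecture}, arXiv:2507.02852.
\bibitem{LP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).
\bibitem{Li} J.~Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. 10 (2006).
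\bibitem{Liu} X.~Liu, \emph{$K$-theoretic zero-dimensional Donaldson--Thomas invariants for local Calabi--Yau 4-folds}, arXiv:2612.38950.
\bibitem{NP} N.~Nekrasov and N.~Piazzalunga, \emph{Magnificent four with colors}, Comm. Math. Phys. 372 (2019).
\bibitem{OT} J.~Oh and R.~P.~Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. 172 (2023).
\bibitem{Ohm} T.~Ohmoto, \emph{Universal polynomials for multi-singularity loci of maps}, arXiv:2406.12166.
\bibitem{Ok} A.~Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.
\bibitem{Park} H.~Park, \emph{Virtual pullbacks in Donaldson--Thomas theory of Calabi--Yau 4-folds}, arXiv:2110.03631.
\bibitem{PYZ} E.~Pomoni, W.~Yan and X.~Zhang, \emph{Tetrahedron instantons}, Comm. Math. Phys. 393 (2022).
\bibitem{Stacks} \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.
\bibitem{ST} R.~J.~Szabo and M.~Tirelli, \emph{Tetrahedron instantons on orbifolds}, arXiv:2405.14792.
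\end{thebibliography}
\end{document}
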